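# The higher Brüning theorem without finiteness assumptions, and a classification of all $d$-extension closed subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedele proved that the functorially finite wide subcategories of a $d$-cluster tilting subcategory $\mathcal F\subseteq\operatorname{mod}\Phi$, where $\operatorname{gldim}\Phi\le d$, correspond to those of the $(d+2)$-angulated category $\overline{\mathcal F}$. We replace $\operatorname{mod}\Phi$ by any abelian category of global dimension at most $d$ and classify all $d$-extension closed subcategories of $\overline{\mathcal F}$. The shift-invariant case is Fedele's bijection with functorial finiteness removed. We also prove a version for arbitrary global dimension, classify the aisles of $\overline{\mathcal F}$, and show that in finite type the closure conditions can be tested on pairs of indecomposables.

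## 1. Introduction

Fix $d\ge1$. Subcategories are full and closed under isomorphisms. *Additive* means closed under finite direct sums and direct summands.

Let $\mathcal A$ be an abelian category and put $\mathcal D=D^b(\mathcal A)$. Let $\mathcal F\subseteq\mathcal A$ be *$d$-cluster tilting*: it is generating, cogenerating and functorially finite, and
$$\mathcal F=\{A\mid \operatorname{Ext}^i(\mathcal F,A)=0,\ 0<i<d\}=\{A\mid \operatorname{Ext}^i(A,\mathcal F)=0,\ 0<i<d\}.$$
Then $\mathcal F$ is $d$-abelian [Ja], and every small $d$-abelian category arises in this way [Kv1, EN]. Put
$$\overline{\mathcal W}=\operatorname{add}\{\mathcal W[nd]\mid n\in\mathbb Z\}\subseteq\mathcal D\qquad\text{for }\mathcal W\subseteq\mathcal F .$$

An additive subcategory $\mathcal X\subseteq\mathcal F$ is *closed under $d$-extensions* if every class in $\operatorname{Ext}^d(A,B)$ with $A,B\in\mathcal X$ is represented by an exact sequence with all terms in $\mathcal X$. A *$d$-kernel* and a *$d$-cokernel* of a morphism $f\colon A\to B$ in $\mathcal F$ are exact sequences
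$$0\to K_{d-1}\to\dots\to K_0\to A\xrightarrow{f}B,\qquad A\xrightarrow{f}B\to C_{d-1}\to\dots\to C_0\to0$$
with $K_i,C_i\in\mathcal F$. We call $\mathcal X$ *wide* if it is closed under $d$-extensions and each of its morphisms has a $d$-kernel and a $d$-cokernel with terms in $\mathcal X$.

An additive subcategory $\mathcal X$ of a $(d+2)$-angulated category is *closed under $d$-extensions* if each $\delta\colon Y\to Z[d]$ with $Y,Z\in\mathcal X$ is the last morphism of a $(d+2)$-angle
$$Z\to X_{d-1}\to\dots\to X_0\to Y\xrightarrow{\delta}Z[d],\qquad X_i\in\mathcal X.$$
It is *wide* if also $\mathcal X[d]=\mathcal X$.

### Previous results

For $d=1$, Brüning [Br] gave a bijection between all wide subcategories of a hereditary abelian category and all thick subcategories of its bounded derived category. Zhang and Cai [ZC] extended this to arbitrary abelian categories, using thick subcategories closed under homology. Stanley and van Roosmalen [SvR] classified homology-determined preaisles by sequences of subcategories; see also Sakai [Sa].

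For general $d$, the best results I know are the following.

* Let $\mathcal A=\operatorname{mod}\Phi$, where $\Phi$ is a finite dimensional algebra over an algebraically closed field and $\operatorname{gldim}\Phi\le d$. Then $\overline{\mathcal F}$ is $d$-cluster tilting in $\mathcal D$ by Iyama [Iy, Theorem 1.21], hence $(d+2)$-angulated [GKO]. Fedele [Fe, Theorem A] proved that $\mathcal W\mapsto\overline{\mathcal W}$ is a bijection between the *functorially finite* wide subcategories of $\mathcal F$ and of $\overline{\mathcal F}$. Her proof uses the algebra epimorphisms of Herschend, Jørgensen and Vaso [HJV].
* Jørgensen and Sen [JS, Theorem 5.12] proved an analogue for truncations of $\overline{\mathcal F}$, again for functorially finite subcategories.
* Kvamme [Kv2] proved, without finiteness assumptions, that each wide subcategory of $\mathcal F$ is $d$-cluster tilting in a unique wide subcategory of $\mathcal A$.
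* Jørgensen [Jø] gave a bijection between torsion classes in $\mathcal F$ and *intermediate* aisles in $\overline{\mathcal F}$, for $d$-representation finite algebras. He asked for a version for more general $d$-abelian categories, and named the lack of a higher derived category as the obstruction.

### New results

**Definition.** A sequence $\mathcal X_\bullet=(\mathcal X_n)_{n\in\mathbb Z}$ of additive subcategories of $\mathcal F$ is *admissible* if for all $n$:

* **(E)** $\mathcal X_n$ is closed under $d$-extensions.
* **(K)** Every $f\colon A\to B$ with $A\in\mathcal X_{n+1}$ and $B\in\mathcal X_n$ has a $d$-kernel with terms in $\mathcal X_{n+1}$ and a $d$-cokernel with terms in $\mathcal X_n$.

A constant sequence is admissible exactly when its term is wide.

**Theorem 1.**

(a) $\overline{\mathcal F}$ is $d$-cluster tilting in $\mathcal D$ if and only if $\operatorname{gldim}\mathcal A\le d$, that is, $\operatorname{Ext}^i_{\mathcal A}=0$ for $i>d$.

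Assume this holds, so that $\overline{\mathcal F}$ is $(d+2)$-angulated.

(b) The map $\mathcal X_\bullet\mapsto\bigoplus_n\mathcal X_n[nd]$ is a bijection from admissible sequences to additive subcategories of $\overline{\mathcal F}$ closed under $d$-extensions.

(c) The map $\mathcal W\mapsto\overline{\mathcal W}$ is a bijection from all wide subcategories of $\mathcal F$ to all wide subcategories of $\overline{\mathcal F}$.

No base field, Krull–Schmidt property, projectives or injectives are needed. Part (c) contains Brüning's theorem as well as Fedele's bijection. Example 7.1 shows that it covers new wide subcategories for every $d$.

If $\mathcal F=\operatorname{add}M\subseteq\operatorname{mod}\Phi$, functorial finiteness is automatic, but part (b) still goes beyond Fedele's Theorem A. It describes all the subcategories of $\overline{\mathcal F}$ to which her Theorem B, on Auslander–Reiten angles, applies.

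The next theorem has no assumption on global dimension. We index homologically, so $A[i]$ has its homology in degree $i$. Write $\mathcal D_{\ge m}$ and $\mathcal D_{\le m}$ for the complexes with homology in those degrees, and $\tau$ for the truncation functors. Put
$$\mathcal H=\mathcal D_{\ge0}\cap\mathcal D_{\le d-1},\qquad s_n(M)=(\tau_{\ge nd}\,\tau_{<(n+1)d}M)[-nd]\in\mathcal H .$$
We call $s_n(M)$ the $n$th *slice* of $M$. As usual, $\mathcal P*\mathcal Q$ is the class of objects $M$ lying in a triangle $P\to M\to Q\to P[1]$ with $P\in\mathcal P$ and $Q\in\mathcal Q$. Put
$$\langle\mathcal X\rangle=\mathcal X*\mathcal X[1]*\dots*\mathcal X[d-1],\qquad \mathcal E(\mathcal X_\bullet)=\{M\in\mathcal D\mid s_n(M)\in\langle\mathcal X_n\rangle\text{ for all }n\}.$$

**Theorem 2.** Let $\mathcal A$ be arbitrary.

(a) A sequence $\mathcal X_\bullet$ of additive subcategories of $\mathcal F$ is admissible if and only if $\mathcal E(\mathcal X_\bullet)$ is closed under extensions in $\mathcal D$. Moreover, $\mathcal X_n=\{A\in\mathcal F\mid A[nd]\in\mathcal E(\mathcal X_\bullet)\}$.

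(b) The map $\mathcal W\mapsto\operatorname{thick}\mathcal W$ is a bijection from wide subcategories of $\mathcal F$ to thick subcategories $\mathcal T\subseteq\mathcal D$ such that

1. $H_i(M)\in\mathcal T$ for all $M\in\mathcal T$ and all $i$;
2. every object of $\mathcal T\cap\mathcal H$ has a right $\mathcal F$-approximation with source in $\mathcal T$.

Its inverse is $\mathcal T\mapsto\mathcal T\cap\mathcal F$.

For $d=1$, condition 2 is vacuous and (b) is the theorem of Zhang and Cai.

Jørgensen's aisles and torsion classes are recalled in Section 5.

**Theorem 3.** Let $\operatorname{gldim}\mathcal A\le d$, and let $\mathcal X=\bigoplus_n\mathcal X_n[nd]$ be an additive subcategory of $\overline{\mathcal F}$.

(a) $\mathcal X$ is an aisle if and only if it is covering and $\mathcal X_\bullet$ is admissible with $\mathcal X_n\subseteq\mathcal X_{n+1}$ for all $n$.

(b) If $\mathcal A=\operatorname{mod}\Phi$ for a finite dimensional algebra $\Phi$, then $\mathcal X$ is covering if and only if each $\mathcal X_n$ is precovering in $\mathcal F$.

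(c) Suppose $\mathcal X_n=0$ for $n<0$ and $\mathcal X_n=\mathcal F$ for $n>0$. Then $\mathcal X$ is an aisle if and only if $\mathcal X_0$ is a torsion class in $\mathcal F$.

Thus Jørgensen's bijection holds whenever $\overline{\mathcal F}$ is $d$-cluster tilting, and it extends to all aisles.

**Theorem 4.** Let $\mathcal A=\operatorname{mod}\Phi$ for a finite dimensional algebra $\Phi$, and let $\mathcal F=\operatorname{add}M$ for a module $M$.

(a) Closure of an additive subcategory of $\mathcal F$ under $d$-extensions need only be checked when both end terms are indecomposable.

(b) If $\operatorname{gldim}\Phi\le d$, the same holds in $\overline{\mathcal F}$. Moreover, a sequence is admissible as soon as (E) and (K) hold for indecomposable $A$ and $B$.

A reduction like (a) was proved in [AHJKPT] for subcategories that are also closed under $d$-quotients.

The idea of encoding subcategories by sequences comes from [SvR]. The proofs use the calculus of $*$-products from [BBD] and [IY]. Lemma 2.2(b) is a triangulated counterpart of a result in [Kv2]; compare also [HLN].

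## 2. Preliminaries

The operation $*$ is associative. In products we write $M$ for its isomorphism class, and an empty product is $0$. We often use the *swap rule*:

> If $\operatorname{Hom}(\mathcal Q,\mathcal P[1])=0$, then $\mathcal P*\mathcal Q$ consists of the sums $P\oplus Q$, so $\mathcal P*\mathcal Q\subseteq\mathcal Q*\mathcal P$.

Put $\operatorname{fib}\delta=(\operatorname{cone}\delta)[-1]$. Then $Z[d-1]*Y$ is the class of fibres of morphisms $Y\to Z[d]$. A subcategory $\mathcal X$ is *rigid* if $\operatorname{Hom}(\mathcal X,\mathcal X[i])=0$ for $0<i<d$.

We use the following known criterion [Kv2, Proposition 2.2]. An additive subcategory $\mathcal F\subseteq\mathcal A$ is $d$-cluster tilting if and only if it is rigid and each $A\in\mathcal A$ has exact sequences
$$0\to F_{d-1}\to\dots\to F_0\to A\to0,\qquad 0\to A\to F^0\to\dots\to F^{d-1}\to0 \tag{1}$$
with $F_i,F^i\in\mathcal F$.

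**Lemma 2.1.** Let $\mathcal X\subseteq\mathcal D$ be additive and let $\delta\colon Y\to Z[d]$. Then $\operatorname{fib}\delta\in\langle\mathcal X\rangle$ if and only if there are triangles
$$Y_{i+1}\to X_i\to Y_i\to Y_{i+1}[1]\qquad(0\le i<d) \tag{2}$$
with $Y_0=Y$, $Y_d=Z$ and $X_i\in\mathcal X$, whose connecting morphisms compose to $\delta$.

If $\mathcal X\subseteq\mathcal A$ and $Y,Z\in\mathcal A$, this holds if and only if $\delta$ is the class of an exact sequence $0\to Z\to X_{d-1}\to\dots\to X_0\to Y\to0$ with $X_i\in\mathcal X$.

*Proof.* The octahedral axiom gives $\operatorname{fib}(\beta\alpha)\in\operatorname{fib}\alpha*\operatorname{fib}\beta$. Conversely, suppose $\operatorname{fib}\delta\in P*Q$. The octahedral axiom for $P\to\operatorname{fib}\delta\to Y$ gives $\delta=\beta\alpha$ with $\operatorname{fib}\alpha\cong P$ and $\operatorname{fib}\beta\cong Q$. Iterating proves the first statement.

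In the second situation, ascending induction gives $Y_i\in\mathcal D_{\le0}$ and descending induction gives $Y_i\in\mathcal D_{\ge0}$. So the triangles (2) are short exact sequences in $\mathcal A$, which splice to the required sequence. The converse is clear. ∎

The cases $Z=0$ and $Y=0$ of the lemma describe resolutions and coresolutions. Hence:

* (E) is equivalent to $\mathcal X_n[d-1]*\mathcal X_n\subseteq\langle\mathcal X_n\rangle$.
* (K) holds for $f$ if and only if $\ker f\in\langle\mathcal X_{n+1}\rangle$ and $(\operatorname{coker}f)[d-1]\in\langle\mathcal X_n\rangle$.

**Lemma 2.2.** Let $\mathcal X\subseteq\mathcal D$ be additive and rigid.

(a) $\langle\mathcal X\rangle*\mathcal X[i]=\langle\mathcal X\rangle$ for $1\le i\le d-1$, and $\mathcal X[j]*\langle\mathcal X\rangle=\langle\mathcal X\rangle$ for $0\le j\le d-2$.

(b) $\langle\mathcal X\rangle$ is closed under extensions if and only if $\mathcal X[d-1]*\mathcal X\subseteq\langle\mathcal X\rangle$.

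(c) If $M\in\langle\mathcal X\rangle$ and $\operatorname{Hom}(M,\mathcal X[i])=0$ for $0<i<d$, then $M\in\mathcal X$.

*Proof.* (a) Let $0\le i\le j\le d-1$ with $(i,j)\ne(0,d-1)$. Then $\operatorname{Hom}(\mathcal X[i],\mathcal X[j+1])=0$. So the factors of $\mathcal X[j]*\mathcal X[i]$ can be swapped, and merged if $i=j$.

(b) Necessity is clear. Conversely, the inclusion and (a) give
$$\langle\mathcal X\rangle*\mathcal X\subseteq\mathcal X*\dots*\mathcal X[d-2]*\langle\mathcal X\rangle=\langle\mathcal X\rangle.$$
The remaining factors of $\langle\mathcal X\rangle*\langle\mathcal X\rangle$ are absorbed by (a).

(c) Take a triangle $X\to M\to M'\to X[1]$ with $X\in\mathcal X$ and $M'\in\mathcal X[1]*\dots*\mathcal X[d-1]$. Its second morphism vanishes, so $M$ is a summand of $X$. ∎

**Lemma 2.3.** $\mathcal H=\langle\mathcal F\rangle$.

*Proof.* The inclusion $\supseteq$ is clear. Represent $M\in\mathcal H$ by a complex $M_{d-1}\to\dots\to M_0$. For $i=d-1,\dots,1$ in turn, embed $M_i$ in some $F_i\in\mathcal F$. Replace $M_i$ by $F_i$, and replace $M_{i-1}$ by the pushout $F_i\sqcup_{M_i}M_{i-1}$. Each step is a monomorphism of complexes with acyclic cokernel, hence a quasi-isomorphism.

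Therefore $M\in\mathcal A*\mathcal F[1]*\dots*\mathcal F[d-1]$. We have $\mathcal A\subseteq\langle\mathcal F\rangle$ by (1) and Lemma 2.1. Now apply Lemma 2.2(a). ∎

The last lemma is a standard dimension shift (cf. [IY, Theorem 3.1]). We also use its dual.

**Lemma 2.4.** Let $\mathcal C\subseteq\mathcal D$ be rigid. For $0\le j\le d-2$, let $M_{j+1}\to C_j\to M_j\to M_{j+1}[1]$ be triangles in which $C_j\to M_j$ is a right $\mathcal C$-approximation. Then
$$M_0\in C_0*C_1[1]*\dots*C_{d-2}[d-2]*M_{d-1}[d-1],$$
and $\operatorname{Hom}(\mathcal C,M_{d-1}[i])=0$ for $0<i<d$.

*Proof.* The first claim is immediate. We show by induction that $\operatorname{Hom}(\mathcal C,M_j[i])=0$ for $1\le i\le j$. For $C\in\mathcal C$ and $1\le i\le j+1$, the sequence
$$\operatorname{Hom}(C,C_j[i-1])\to\operatorname{Hom}(C,M_j[i-1])\to\operatorname{Hom}(C,M_{j+1}[i])\to0$$
is exact. For $i=1$ the first map is onto. For $i>1$ the middle term vanishes. ∎

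## 3. Proof of Theorem 2

**(a)** The formula for $\mathcal X_n$ follows from Lemma 2.2(c).

Put $\mathcal B_n=\langle\mathcal X_n\rangle[nd]$. Its objects have homology in degrees $nd,\dots,nd+d-1$. By uniqueness of truncation triangles,
$$\mathcal E(\mathcal X_\bullet)=\bigcup_{N\ge0}\mathcal B_N*\mathcal B_{N-1}*\dots*\mathcal B_{-N}. \tag{3}$$
By Lemma 2.2(b), condition (E) says that $\mathcal B_n*\mathcal B_n=\mathcal B_n$.

The objects of $\mathcal X_n[nd+d-1]*\mathcal X_{n+1}[nd+d]$ are the fibres of the morphisms $f[nd+d]$, with $f$ as in (K). Such a fibre has slices $s_{n+1}=\ker f$ and $s_n=(\operatorname{coker}f)[d-1]$, and its other slices vanish. So (K) says that
$$\mathcal X_n[nd+d-1]*\mathcal X_{n+1}[nd+d]\subseteq\mathcal B_{n+1}*\mathcal B_n. \tag{4}$$
These reformulations show that (E) and (K) hold if $\mathcal E(\mathcal X_\bullet)$ is closed under extensions.

Conversely, assume (E) and (K). We claim that
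$$\mathcal B_n*\mathcal B_m\subseteq\mathcal B_m*\mathcal B_n\qquad\text{for }n<m. \tag{5}$$
If $m\ge n+2$, then $\operatorname{Hom}(\mathcal B_m,\mathcal B_n[1])=0$ for degree reasons, and the swap rule applies.

If $m=n+1$, we may shift and assume $n=0$. Write $\mathcal B_0=\mathcal P*\mathcal X_0[d-1]$ and $\mathcal B_1=\mathcal X_1[d]*\mathcal Q$, where
$$\mathcal P=\mathcal X_0*\dots*\mathcal X_0[d-2]\subseteq\mathcal B_0,\qquad\mathcal Q=\mathcal X_1[d+1]*\dots*\mathcal X_1[2d-1]\subseteq\mathcal B_1 .$$
For degree reasons, $\operatorname{Hom}(\mathcal B_1,\mathcal P[1])=0=\operatorname{Hom}(\mathcal Q,\mathcal B_0[1])$. Using (4), the swap rule and (E), we get
$$\begin{aligned}\mathcal B_0*\mathcal B_1&\subseteq\mathcal P*\mathcal B_1*\mathcal B_0*\mathcal Q\subseteq\mathcal B_1*\mathcal P*\mathcal B_0*\mathcal Q\\&\subseteq\mathcal B_1*\mathcal B_0*\mathcal Q\subseteq\mathcal B_1*\mathcal Q*\mathcal B_0\subseteq\mathcal B_1*\mathcal B_0 .\end{aligned}$$
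This proves (5). Hence any finite product of the $\mathcal B_n$ can be sorted into decreasing order, and equal factors can be merged. By (3), $\mathcal E(\mathcal X_\bullet)$ is closed under extensions.

**(b)** Let $\mathcal W$ be wide, and put $\mathcal T=\mathcal E(\mathcal X_\bullet)$ for the constant sequence $\mathcal X_n=\mathcal W$. By (a) and (3), $\mathcal T$ is the extension closure of $\bigcup_{i\in\mathbb Z}\mathcal W[i]$. So it is a triangulated subcategory. By definition it is closed under $\tau_{\ge0}$ and $\tau_{<0}$. After shifting, it is closed under all truncations, which gives condition 1.

Let $M'$ be a summand of $M\in\mathcal T$. Then $H_i(M')$ is the kernel of an idempotent endomorphism $e$ of $H_i(M)$. It is therefore a homology object of $\operatorname{cone}e\in\mathcal T$, so it lies in $\mathcal T$. Hence $M'\in\mathcal T$. Thus $\mathcal T=\operatorname{thick}\mathcal W$, and $\mathcal T\cap\mathcal F=\mathcal W$ by (a).

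Each $M\in\mathcal T\cap\mathcal H=\langle\mathcal W\rangle$ receives a morphism from an object of $\mathcal W$ with cone in $\mathcal W[1]*\dots*\mathcal W[d-1]$. By rigidity this is a right $\mathcal F$-approximation, which gives condition 2.

Conversely, let $\mathcal T$ be thick and satisfy 1 and 2. Put $\mathcal W=\mathcal T\cap\mathcal F$, and let $M_0\in\mathcal T\cap\mathcal H$. Suppose that $j\le d-2$ and that $M_j\in\mathcal T$ has homology in degrees $0,\dots,d-1-j$. Choose a right $\mathcal F$-approximation $W_j\to M_j$ with $W_j\in\mathcal W$. It is an epimorphism on $H_0$, because by Lemma 2.3 some morphism from $\mathcal F$ to $M_j$ is. So its fibre $M_{j+1}\in\mathcal T$ has homology in degrees $0,\dots,d-2-j$.

We end with $M_{d-1}\in\mathcal T\cap\mathcal A$. Lemma 2.4 gives $M_{d-1}\in\mathcal W$ and $M_0\in\langle\mathcal W\rangle$. Hence $\mathcal T\cap\mathcal H=\langle\mathcal W\rangle$.

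By condition 1, an object lies in $\mathcal T$ if and only if all its slices do. So $\mathcal T=\mathcal E(\mathcal X_\bullet)$ for the constant sequence $\mathcal W$. By (a), $\mathcal W$ is wide, and then $\mathcal T=\operatorname{thick}\mathcal W$ by the first part. ∎

## 4. Proof of Theorem 1

Let $M$ be a summand of $N=\bigoplus_iH_i(N)[i]$. The composite $\bigoplus_iH_i(M)[i]\to N\to M$ is an isomorphism on homology, so $M$ is also the sum of its shifted homology objects. It follows that
$$\mathcal X_\bullet\longmapsto\mathcal X=\bigoplus_n\mathcal X_n[nd]$$
is a bijection from sequences of additive subcategories of $\mathcal F$ to additive subcategories of $\overline{\mathcal F}$. We keep this notation.

**Proposition 4.1.**

(a) Let $0\le j\le d-1$ and $M\in\mathcal X*\dots*\mathcal X[j]$. Then $s_n(M)\in\mathcal X_n*\dots*\mathcal X_n[j]$ for all $n$.

(b) If $\operatorname{gldim}\mathcal A\le d$, then $\mathcal X$ is rigid and $\langle\mathcal X\rangle=\mathcal E(\mathcal X_\bullet)$.

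*Proof.* (a) First suppose that $M\in P*Q$ and $H_m(Q)=0$. Then $\tau_{\ge m}Q\in\mathcal D_{\ge m+1}$, so $\operatorname{Hom}(\tau_{\ge m}Q,(\tau_{<m}P)[1])=0$. The swap rule gives
$$M\in\tau_{\ge m}P*\tau_{<m}P*\tau_{\ge m}Q*\tau_{<m}Q\subseteq(\tau_{\ge m}P*\tau_{\ge m}Q)*(\tau_{<m}P*\tau_{<m}Q).$$
By uniqueness of truncations, the two brackets contain $\tau_{\ge m}M$ and $\tau_{<m}M$ respectively. Applying this twice, we see: if $Q$ has no homology in degrees divisible by $d$, then $s_n(M)\in s_n(P)*s_n(Q)$.

Now induct on $j$. The case $j=0$ is clear. For $j\ge1$, write $M\in X*M'[1]$ with $X\in\mathcal X$ and $M'\in\mathcal X*\dots*\mathcal X[j-1]$. By induction, the slices of $M'$ lie in $\mathcal D_{\le d-2}$. So $M'[1]$ has no homology in degrees divisible by $d$, and $s_n(M'[1])=s_n(M')[1]$. Hence
$$s_n(M)\in s_n(X)*s_n(M')[1]\subseteq\mathcal X_n*\dots*\mathcal X_n[j].$$

(b) Rigidity holds because $\operatorname{Ext}^i(\mathcal F,\mathcal F)=0$ for $i\ne0,d$. The inclusion $\subseteq$ is (a).

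For $\supseteq$, expand a product in (3) into factors $\mathcal X_n[nd+i]$ with $0\le i<d$. Label this factor $(n,i)$. If $n>m$ and $j\ge i$, then
$$\operatorname{Hom}(\mathcal X_m[md+i],\mathcal X_n[nd+j+1])=0, \tag{6}$$
since these are Ext groups of degree $(n-m)d+j-i+1>d$.

Whenever a factor $(n,j)$ precedes a factor $(m,i)$ with $j>i$, we have $n>m$. So (6) allows us to sort the factors by increasing second index, swapping only adjacent pairs of this kind. The factors with a fixed second index $i$ then form the product
$$\mathcal X_N[Nd+i]*\dots*\mathcal X_{-N}[-Nd+i].$$
By (6) with $j=i$, this product consists of direct sums, so it lies in $\mathcal X[i]$. ∎

**Proof of Theorem 1(a).** Let $\operatorname{gldim}\mathcal A\le d$. By Lemma 2.3 and Proposition 4.1(b), $\overline{\mathcal F}$ is rigid and $\mathcal D=\langle\overline{\mathcal F}\rangle$.

So every object receives a morphism from an object of $\overline{\mathcal F}$ with cone in $\overline{\mathcal F}[1]*\dots*\overline{\mathcal F}[d-1]$. This morphism is a right $\overline{\mathcal F}$-approximation. Lemma 2.2(c) shows that
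$$\overline{\mathcal F}=\{M\mid\operatorname{Hom}(M,\overline{\mathcal F}[i])=0\text{ for }0<i<d\}.$$
The dual statements follow in the same way from $\mathcal D=\overline{\mathcal F}[1-d]*\dots*\overline{\mathcal F}$. Thus $\overline{\mathcal F}$ is $d$-cluster tilting.

Conversely, let $\overline{\mathcal F}$ be $d$-cluster tilting. Then $\operatorname{Ext}^i(\mathcal F,\mathcal F)=0$ unless $d$ divides $i$, and $\mathcal D=\langle\overline{\mathcal F}\rangle$ by Lemma 2.4.

Let $\delta\colon A\to B[rd]$ with $A,B\in\mathcal F$ and $r\ge2$. The homology of $M=\operatorname{fib}\delta$ is $A$ in degree $0$ and $B$ in degree $rd-1\ge d$. Choose a triangle
$$U\to M\to M'[1]\to U[1],\qquad U\in\overline{\mathcal F},\quad M'\in\overline{\mathcal F}*\dots*\overline{\mathcal F}[d-2].$$
By Proposition 4.1(a), $H_{-1}(M')=H_{d-1}(M')=0$ and $s_0(M')\in\mathcal F*\dots*\mathcal F[d-2]$. The long exact homology sequence now shows that $g\colon H_0(U)\to A$ is an epimorphism and that $s_0(M')\cong\ker g$.

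By rigidity $\operatorname{Ext}^1(A,\ker g)=0$, so $g$ splits. Since $H_0(U)$ is a summand of $U$, the morphism $M\to A$ is a split epimorphism. Hence $\delta=0$.

We have shown that $\operatorname{Ext}^i(\mathcal F,\mathcal F)=0$ for all $i>d$. For $Y,Z\in\mathcal A$, Lemma 2.3 gives $Y\in\mathcal F[1-d]*\dots*\mathcal F$ and $Z\in\mathcal F*\dots*\mathcal F[d-1]$. So $\operatorname{Ext}^i(Y,Z)=0$ for $i>d$. ∎

**Proof of Theorem 1(b) and (c).** By the construction in [GKO, Theorem 1], the $(d+2)$-angles of $\overline{\mathcal F}$ are exactly the sequences obtained from towers (2) with $Y,Z,X_i\in\overline{\mathcal F}$. Therefore the following are equivalent:

* $\mathcal X$ is closed under $d$-extensions.
* $\mathcal X[d-1]*\mathcal X\subseteq\langle\mathcal X\rangle$ (Lemma 2.1).
* $\langle\mathcal X\rangle$ is closed under extensions (Lemma 2.2(b)).
* $\mathcal E(\mathcal X_\bullet)$ is closed under extensions (Proposition 4.1(b)).
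* $\mathcal X_\bullet$ is admissible (Theorem 2(a)).

This proves (b). Finally, $\mathcal X[d]=\mathcal X$ if and only if $\mathcal X_\bullet$ is constant, which gives (c). ∎

## 5. Aisles: proof of Theorem 3

A *precover* is a right approximation, and a *cover* is a right minimal precover. A subcategory is *(pre)covering* if every object has a (pre)cover from it.

Following [Jø], an additive subcategory $\mathcal X\subseteq\overline{\mathcal F}$ is a *torsion class* if each $M\in\overline{\mathcal F}$ lies in a $(d+2)$-angle
$$X\xrightarrow{x}M\to V^1\to\dots\to V^d\to X[d]$$
with $X\in\mathcal X$, such that $0\to\operatorname{Hom}(X',V^1)\to\dots\to\operatorname{Hom}(X',V^d)\to0$ is exact for all $X'\in\mathcal X$. It is an *aisle* if also $\mathcal X[d]\subseteq\mathcal X$. Torsion classes in $\mathcal F$ are defined in the same way, using exact sequences $0\to X\to M\to V^1\to\dots\to V^d\to0$ with terms in $\mathcal F$.

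By the long exact sequence of the angle, the exactness condition says that $\operatorname{Hom}(X',x)$ is surjective and $\operatorname{Hom}(X',x[d])$ is injective. By rigidity, this is equivalent to
$$\operatorname{Hom}(\mathcal X,(\operatorname{cone}x)[i])=0\qquad\text{for }0\le i\le d-1. \tag{7}$$

**(a)** The inclusion $\mathcal X[d]\subseteq\mathcal X$ means that $\mathcal X_n\subseteq\mathcal X_{n+1}$ for all $n$. Jørgensen's Wakamatsu lemma [Jø, Lemma 2.1] shows that a covering additive subcategory closed under $d$-extensions is a torsion class. Together with Theorem 1(b), this proves sufficiency.

Now let $\mathcal X$ be an aisle. Let $\mathcal L$ be the extension closure of $\bigcup_{j\ge1-d}\mathcal X[j]$ in $\mathcal D$. For each $x$ as above, (7) and $\mathcal X[d]\subseteq\mathcal X$ give $\operatorname{Hom}(\mathcal L,\operatorname{cone}x)=0$. Since $\mathcal X$ and $\mathcal X[1]$ lie in $\mathcal L$, the map $\operatorname{Hom}(X',x)$ is bijective for all $X'\in\mathcal X$. So $x$ is a cover.

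Let $C\in\mathcal L$. A left $\overline{\mathcal F}$-approximation $C\to M$ factors through the corresponding morphism $x\colon X\to M$. So $C$ has a left $\overline{\mathcal F}$-approximation with target in $\mathcal X$. Its cone lies in $\mathcal X*\mathcal L[1]\subseteq\mathcal L$. If $C\in\overline{\mathcal F}$, this approximation is a split monomorphism, so $\mathcal L\cap\overline{\mathcal F}=\mathcal X$.

Given $\delta\colon Y\to Z[d]$ with $Y,Z\in\mathcal X$, put
$$C_0=(\operatorname{fib}\delta)[1-d]\in Z*Y[1-d]\subseteq\mathcal L.$$
Take successive left $\overline{\mathcal F}$-approximations $C_j\to X^j$ with $X^j\in\mathcal X$ and cones $C_{j+1}\in\mathcal L$. The dual of Lemma 2.4 gives $C_{d-1}\in\mathcal L\cap\overline{\mathcal F}=\mathcal X$ and
$$C_0\in C_{d-1}[1-d]*X^{d-2}[2-d]*\dots*X^0 .$$
Thus $\operatorname{fib}\delta\in\langle\mathcal X\rangle$. So $\mathcal X$ is closed under $d$-extensions, and $\mathcal X_\bullet$ is admissible by Theorem 1(b).

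**(b)** Here $\overline{\mathcal F}$ is Hom-finite and Krull–Schmidt, so covering and precovering are equivalent. It suffices to consider objects $A[nd]$ with $A\in\mathcal F$. Only $\mathcal X_n[nd]$ and $\mathcal X_{n-1}[nd-d]$ can map nontrivially to $A[nd]$, and there are no nonzero morphisms from the former to the latter. So the component in degree $nd$ of an $\mathcal X$-precover of $A[nd]$ gives an $\mathcal X_n$-precover of $A$.

Conversely, suppose every $\mathcal X_n$ is precovering. An injective resolution $0\to A\to I^0\to\dots\to I^d\to0$ gives a morphism $I^d\to A[d]$. Every morphism from a module to $A[d]$ factors through it, and $I^d\in\mathcal F$. Choose an $\mathcal X_n$-precover $B\to A$ and an $\mathcal X_{n-1}$-precover $B'\to I^d$. The resulting morphism $B[nd]\oplus B'[nd-d]\to A[nd]$ is an $\mathcal X$-precover.

**(c)** Clearly $\mathcal X[d]\subseteq\mathcal X$. Let $A\in\mathcal F$. For $M=A[nd]$, condition (7) holds with $x=\mathrm{id}$ if $n>0$, and with $X=0$ if $n<0$. An $\mathcal X$-cover of $A$ itself has source in $\mathcal X_0$. Hence $\mathcal X$ is an aisle if and only if each $A\in\mathcal F$ admits $x\colon X\to A$ with $X\in\mathcal X_0$ satisfying (7).

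Consider such a morphism $x$, and let $F\in\mathcal F$, $n\ge1$ and $0\le i<d$. For degree reasons, $\operatorname{Hom}(F[nd],(\operatorname{cone}x)[i])$ vanishes unless $(n,i)=(1,d-1)$. In that case it equals $\operatorname{Hom}(F,\ker x)$. Since $\mathcal F$ is generating, (7) says that $x$ is a monomorphism and
$$\operatorname{Ext}^i(\mathcal X_0,\operatorname{coker}x)=0\qquad\text{for }0\le i<d.$$
By rigidity, these Ext groups are the cohomology groups of $\operatorname{Hom}(\mathcal X_0,V^\bullet)$, for any coresolution $V^1\to\dots\to V^d$ of $\operatorname{coker}x$ as in (1). So the condition is exactly that $\mathcal X_0$ is a torsion class in $\mathcal F$. ∎

## 6. Testing on indecomposables: proof of Theorem 4

**Proposition 6.1.** Let $\mathcal X\subseteq D^b(\operatorname{mod}\Phi)$ be additive and rigid. Assume each object of $\mathcal X$ receives nonzero morphisms from only finitely many indecomposables of $\mathcal X$, up to isomorphism. Call $\delta\colon Y\to Z[d]$ with $Y,Z\in\mathcal X$ *good* if $\operatorname{fib}\delta\in\langle\mathcal X\rangle$. If every $\delta$ with $Y$ and $Z$ indecomposable is good, then every $\delta$ is good.

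*Proof.* Put
$$r(\delta)=\sum_V\operatorname{rank}\operatorname{Hom}(V,\delta),$$
where $V$ runs over the isomorphism classes of indecomposables in $\mathcal X$. This is finite, and it is positive if $\delta\ne0$. We use lexicographic induction on $r(\delta)$ and the number of indecomposable summands of $Y\oplus Z$.

The zero morphism is good. So assume that $\delta\ne0$ and that $Y$ or $Z$ is decomposable.

*Case 1: $Z=Z_1\oplus Z_2$ with $Z_1,Z_2\neq0$.* Let $\delta_1,\delta_2$ be the components of $\delta$, numbered so that $\delta_1\ne0$. Since $r(\delta_1)\le r(\delta)$, the morphism $\delta_1$ is good by induction. So there is $v\colon Y'\to\operatorname{fib}\delta_1$ with $Y'\in\mathcal X$ and $\operatorname{cone}v\in\mathcal X[1]*\dots*\mathcal X[d-1]$.

Let $\varepsilon$ be the composite $\operatorname{fib}\delta_1\to Y\xrightarrow{\delta_2}Z_2[d]$, and put $\delta'=\varepsilon v$. The octahedral axiom, applied to $\delta_1=\mathrm{pr}_1\circ\delta$ and to $\delta'=\varepsilon v$, gives
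$$\operatorname{fib}\delta\cong\operatorname{fib}\varepsilon\in\operatorname{fib}\delta'*\mathcal X[1]*\dots*\mathcal X[d-1].$$
The composite $Y'\to Y\to Z[d]$ has components $(0,\delta')$. So $\operatorname{im}\operatorname{Hom}(V,\delta')$ lies in the kernel of the surjection $\operatorname{im}\operatorname{Hom}(V,\delta)\to\operatorname{im}\operatorname{Hom}(V,\delta_1)$. Hence
$$r(\delta')\le r(\delta)-r(\delta_1)<r(\delta).$$
By induction $\delta'$ is good, and by Lemma 2.2(a) so is $\delta$.

*Case 2: $Y=Y_1\oplus Y_2$ with $Y_1,Y_2\neq0$.* Again number the components so that $\delta_1\ne0$. It is good by induction. So there is $w\colon\operatorname{cone}\delta_1\to Z'[d]$ with $Z'\in\mathcal X$ and $\operatorname{fib}w\in\mathcal X[1]*\dots*\mathcal X[d-1]$.

Let $\varepsilon$ be the composite $Y_2\xrightarrow{\delta_2}Z[d]\to\operatorname{cone}\delta_1$, and put $\delta'=w\varepsilon$. The octahedral axiom gives
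$$\operatorname{fib}\delta\cong\operatorname{fib}\varepsilon\in\mathcal X*\dots*\mathcal X[d-2]*\operatorname{fib}\delta'.$$
The composite $Y\to Z[d]\to Z'[d]$ has components $(0,\delta')$. So $\operatorname{im}\operatorname{Hom}(V,\delta')$ is a quotient of $\operatorname{im}\operatorname{Hom}(V,\delta)/\operatorname{im}\operatorname{Hom}(V,\delta_1)$. Again $r(\delta')<r(\delta)$, and we conclude as in Case 1. ∎

**Proof of Theorem 4.** The hypotheses of Proposition 6.1 hold for additive subcategories of $\mathcal F=\operatorname{add}M$. If $\operatorname{gldim}\Phi\le d$, they also hold for additive subcategories of $\overline{\mathcal F}$. Together with Lemma 2.1, this proves (a) and the first assertion of (b).

Now assume (E) and (K) for indecomposables. Let $\delta\colon A[pd]\to B[nd+d]$ be nonzero, with $A\in\mathcal X_p$ and $B\in\mathcal X_n$ indecomposable. Then $p=n$ or $p=n+1$. As in Section 3, condition (E) gives $\operatorname{fib}\delta\in\mathcal B_n$ in the first case, and (K) gives $\operatorname{fib}\delta\in\mathcal B_{n+1}*\mathcal B_n$ in the second.

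So $\delta$ is good by Proposition 4.1(b). By Proposition 6.1, $\mathcal X$ is closed under $d$-extensions. By Theorem 1(b), $\mathcal X_\bullet$ is admissible. ∎

## 7. Examples

### 7.1. A wide subcategory that is not functorially finite, for every $d$

Let $I$ be a finite linearly ordered set with $|I|\ge d+1$. There is a higher Auslander algebra $\Phi_I$ of type $A$, with $\operatorname{gldim}\Phi_I\le d$, whose $d$-cluster tilting subcategory $\mathcal F_I$ has indecomposables $M_x$ indexed by tuples $x=(x_0<\dots<x_d)$ in $I$. By [OT, HJ],
$$\operatorname{Hom}(M_x,M_y)\ne0\iff x_0\le y_0<x_1\le y_1<\dots<x_d\le y_d .$$

For $J\subseteq I$ with $|J|\ge d+1$, the $M_x$ with entries in $J$ form a wide subcategory. Moreover, there is an exact fully faithful functor $\operatorname{mod}\Phi_J\to\operatorname{mod}\Phi_I$ sending $M_x$ to $M_x$. See [HJ, Proposition 3.3] and the proof of [HJV, Theorem B].

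Take $I_n=\{1<\dots<n<\infty\}$ for $n\ge d+1$. Let $\mathcal A$ be the directed union of the categories $\operatorname{mod}\Phi_{I_n}$ along these functors, and let $\mathcal F$ be the union of the $\mathcal F_{I_n}$.

Then $\mathcal A$ is a Hom-finite abelian category, and its Yoneda Ext groups are the direct limits of those at the finite stages. So $\operatorname{gldim}\mathcal A\le d$, and $\mathcal F$ is additive and rigid. The sequences (1) exist at a finite stage, so $\mathcal F$ is $d$-cluster tilting.

The subcategory $\mathcal W=\operatorname{add}\{M_x\mid x_d\ne\infty\}$ is wide, because it is wide at every finite stage. For each integer $j>d$, the object $M_{(1,\dots,d,j)}\in\mathcal W$ maps nontrivially to $M_{(1,\dots,d,\infty)}$. But for a fixed $W\in\mathcal W$, we have $\operatorname{Hom}(M_{(1,\dots,d,j)},W)=0$ for large $j$.

So $M_{(1,\dots,d,\infty)}$ has no $\mathcal W$-precover, and $\mathcal W$ is not functorially finite. By Theorem 1, $\overline{\mathcal W}$ is nevertheless wide in the $(d+2)$-angulated category $\overline{\mathcal F}$.

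### 7.2. All $d$-extension closed subcategories and aisles in higher type $A$

Let $\Phi=\Phi_I$ with $|I|=n+d$, and put $m=n+2d+1$. We recall the Oppermann–Thomas description of $\overline{\mathcal F}$ [OT], in the form stated in [GW, §2].

* The indecomposables $U_a$ are indexed by
$$\mathbf I=\{a\in\mathbb Z^{d+1}\mid a_{i+1}\ge a_i+2\text{ for }0\le i<d,\ \ a_d+2\le a_0+m\}.$$
* We have $U_a[d]=U_{\sigma a}$, where $\sigma a=(a_1-1,\dots,a_d-1,a_0+m-1)$.
* The space $\operatorname{Hom}(U_b,U_a[d])$ is one-dimensional if
$$a_0<b_0<a_1<b_1<\dots<a_d<b_d<a_0+m, \tag{8}$$
and is zero otherwise.
* If (8) holds, there is a $(d+2)$-angle $U_a\to F_d\to\dots\to F_1\to U_b\to U_a[d]$. Here $F_r$ is the sum of the $U_c$ with $c\in\mathbf I$, with $c_i\in\{a_i,b_i\}$ for all $i$, and with $c_i=a_i$ for exactly $r$ indices.

**Corollary 7.2.** For $S\subseteq\mathbf I$, the subcategory $\operatorname{add}\{U_a\mid a\in S\}$ is closed under $d$-extensions if and only if the following holds:

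> Whenever $a,b\in S$ satisfy (8), every $c\in\mathbf I$ with $c_i\in\{a_i,b_i\}$ for all $i$ lies in $S$.

It is an aisle if and only if, in addition, $\sigma S\subseteq S$.

*Proof.* The last morphism of the angle above is nonzero, since $U_a$ is not a summand of $F_d$. So it spans $\operatorname{Hom}(U_b,U_a[d])$, and the condition is sufficient by Theorem 4(b).

Distinct $F_r$ have no common indecomposable summands, so the morphisms between them are radical. The middle terms of such an angle lie in every $d$-extension closed subcategory containing its end terms ([OT, Lemma 5.18], [Fe, §3]). So the condition is necessary.

Every additive subcategory of $\mathcal F$ is precovering, so the last assertion follows from Theorem 3. ∎

The sets with $\sigma S=S$ give the wide subcategories, which Herschend and Jørgensen [HJ] classified by non-interlacing collections.
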